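\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\pa}{\partial}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}

\begin{document}

\title{Untangling Diagrams of Bounded Bridge Number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that an unknot diagram with $n$ crossings and at most $b$ local maxima can be untangled with $C_bn^2$ Reidemeister moves. For every $b\ge3$ this matches the quadratic lower bound of Hass and Nowik.
\end{abstract}

\section{Introduction}

A knot in $\mathbb R^3$ is recorded by a diagram, a generic planar projection with the upper strand marked at each crossing. Two diagrams show the same knot exactly when they are joined by a sequence of local changes of three kinds, the Reidemeister moves \cite{AB,R}. The length of such a sequence is poorly understood, even when we wish to untangle a diagram of the unknot with $n$ crossings.

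Hass and Lagarias \cite{HL} gave an exponential upper bound. Lackenby \cite{L1}, building on work of Dynnikov \cite{Dy}, lowered it to $(236n)^{11}$, and he has since found a polynomial bound for each link type \cite{L2}. Some special diagrams are treated in \cite[\S5.6]{St}. In the other direction, Hass and Nowik constructed a diagram invariant $I_{lk}$ in \cite{HN1}, and in \cite{HN2} they used it to find unknot diagrams that need quadratically many moves. No faster growth is known.

In this paper we close the gap for diagrams of bounded bridge number. We say that a diagram has \emph{at most $b$ maxima} if, after an isotopy of the plane, the height function has at most $b$ local maxima on it. Plats on $2b$ strands and closed braids on $b$ strands are examples. We prove that $C_bn^2$ moves suffice to untangle such a diagram of the unknot or of an unlink, and to split such a diagram of a split link (Theorem~\ref{main}). Closed 3-braids already need quadratically many moves (Theorem~\ref{sharp}). So for each $b\ge3$ the worst case has order exactly $n^2$.

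As an application, we get quadratic bounds for unknot diagrams with a bounded number of Seifert circles or of twist regions. Our constant $C_b$ is not explicit, and we obtain no bound when $b$ grows with $n$. Whether all unknot diagrams can be untangled with $O(n^2)$ moves remains open.

We view a diagram as a fixed template with long braids inserted in finitely many boxes, much like the block-strand diagrams of Birman and Menasco \cite{BM}. A spanning disc forces one of the braids to be short in the curve graph, apart from end portions that can be absorbed by the rest of the diagram. This step adapts arguments of Hartshorn \cite{Ha}, Li \cite{Li}, and Gordon and Litherland \cite{GL}. The difficulty is to absorb the end portions at quadratic cost. Groups of mapping classes that extend over a handlebody can be exponentially distorted \cite{HH}, so we do not try to absorb one generator at a time. Instead we follow a path along which some compressing disc is always short, and push what cannot be absorbed into smaller boxes. The path comes from the disc surgeries and train tracks of Masur and Minsky \cite{MM3} and Masur and Schleimer \cite{MS}.

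\section{The templates}\label{B}

We work in the plane, so our upper bounds also hold in $S^2$. Throughout, $n\ge1$. Constants, including those in $O(\cdot)$, depend only on data that have been fixed, and $C$ denotes a constant whose value may change.

A \emph{block diagram} is a link or tangle diagram in which some disjoint rectangles, the \emph{blocks}, are left empty. It represents a graph with rigid vertices. We will insert in the blocks tangle diagrams with a bounded number of local extrema.

\begin{lem}\label{rigid}
Fix two block diagrams that represent isotopic graphs with rigid vertices. If we insert the same tangles in both, with at most $n$ crossings in all, then the results differ by $O(n)$ Reidemeister moves.
\end{lem}

\begin{proof}
The block diagrams differ by a fixed sequence of Reidemeister moves, passages of a strand over or under a block, and moves that turn a block over \cite{K,RT}. A passage costs a bounded number of moves for each crossing and extremum in the block. So does turning the block over, which amounts to pushing a half twist on a bounded number of strands through it.
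\end{proof}

A \emph{template} is a link $L\subset S^3$ together with disjoint compact planar surfaces $Y_1,\dots,Y_q\subset S^3-L$, the \emph{boxes}. Each box is connected and has at least two boundary curves. We require that there be a \emph{disc system}, that is, disjoint discs $\Delta_i\supset Y_i$ transverse to $L$ with $\pa\Delta_i\subset\pa Y_i$. We call $\pa\Delta_i$ the \emph{outer curve}, and the components of $\Delta_i-Y_i$ the \emph{holes}. The disc system is not part of the template.

Let $G(Y)$ be the mapping class group of $Y$ relative to its boundary. Fix a finite generating set of Dehn twists, the \emph{letters}, and let $|g|$ denote word length. A \emph{filling} is a choice of $\phi_i\in G(Y_i)$ for each box. Its \emph{size} is $1+\sum|\phi_i|$. Cutting along each $Y_i$ and regluing by $\phi_i$ gives a new link $L(\phi)$ in $S^3$, obtained by braiding the strands through $\Delta_i$.

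A \emph{drawing} of the template consists of a disc system, a block diagram of $L$ with the thickened discs as blocks, and a braid word for each letter. It assigns a diagram of $L(\phi)$ to any choice of words for the $\phi_i$. We always use words of length $O(n)$ for a filling of size $n$. Braid groups satisfy a quadratic isoperimetric inequality \cite[Chapter 9]{Ep}, so a change of words costs $O(n^2)$ moves.

There are two basic ways to change a disc $\Delta_i$.
\begin{itemize}
\item Push $Y_i$ into the sphere bounding a thin neighborhood of $\Delta_i$, and delete from that sphere any one of the discs complementary to $Y_i$. This makes any boundary curve the outer one.
\item Take a disc $e$ whose interior misses all the $\Delta_j$ and whose boundary lies in a hole. Replace the part of the hole inside $\pa e$ by $e$.
\end{itemize}
In both cases the new disc $\Delta_i'$ can be pushed off all the old discs. It then contains a parallel copy $Y_i'$ of $Y_i$, and the thin product between $Y_i$ and $Y_i'$ meets the discs only in its ends.

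Using innermost discs for $e$, we can make the holes miss any given disjoint spheres and discs whose interiors miss the boxes. If one of these discs is bounded by a boundary curve of a box, we can then make it a hole. In particular any two disc systems are connected by finitely many basic changes.

\begin{prop}\label{draw}
For any two drawings of a template, the diagrams of a filling of size $n$ differ by $O(n^2)$ Reidemeister moves.
\end{prop}

\begin{proof}
It suffices to change one block, with $\Delta_i'$ either obtained by a basic change or simply parallel to $\Delta_i$. Draw the template in which both $Y_i$ and $Y_i'$ are boxes. By Lemma~\ref{rigid} we can pass cheaply from either given drawing to this one, with the extra block filled trivially. We now transfer the word from $Y_i$ to $Y_i'$ one letter at a time.

Suppose that the letter facing $Y_i'$ is a twist about $c$, and let $c'\subset Y_i'$ be the parallel curve. These curves bound discs in $\Delta_i$ and $\Delta_i'$. Push the two discs slightly off the blocks. Together with the annulus from $c$ to $c'$, which misses $L$, they form an embedded sphere that misses all blocks. A full rotation of a ball bounded by this sphere trades the twist at $c$ for the twist at $c'$, and returns every block to its place. By Lemma~\ref{rigid} each transfer costs $O(n)$ moves.
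\end{proof}

So we may use whichever drawing is convenient.

Record for each template the numbers of boundary curves of its boxes. A template is \emph{simpler} than another if its list is obtained from the other list by replacing one or more entries by finitely many smaller entries, possibly none. There is no infinite sequence of ever simpler templates. We say that a set of fillings \emph{reduces} if there are finitely many simpler templates with the following property: the diagram of each filling in the set, of size $n$, can be changed by $O(n^2)$ moves into the diagram of a filling of size $O(n)$ of one of them.

Let $M$ be the exterior of $L$ with a neighborhood $N(Y_i)=Y_i\times[-1,1]$ of each box removed. The surfaces $Y_i^\pm=Y_i\times\{\pm1\}$ in $\pa M$ are the \emph{sides} of $Y_i$.

\begin{lem}\label{degen}
In each of the following cases the set of all fillings reduces.
\begin{enumerate}
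\item Some box has exactly three boundary curves.
\item Some sphere in $M$ bounds a ball in $S^3$ that contains a box and misses $L$.
\item A boundary curve of some box bounds a disc whose interior misses the boxes, and either this disc misses $L$, or the box is an annulus and the disc meets $L$ once.
\item A side of some box is parallel in $M$ to a subsurface of a side of a different box.
\end{enumerate}
\end{lem}

\begin{proof}
In (1) the group of the box is generated by its three boundary twists, so we replace the box by three annuli. In (2) we choose a disc system that misses the sphere. The blocks inside have no strands and can be discarded.

In (3) we make the disc a hole. If it misses $L$ we add it to the box, and discard the box if it becomes a disc. Otherwise the block has only one strand, and we discard it.

In (4), say that a side of $Y_i$ is parallel into a side of $Y_j$. An isotopy fixing $L$ and the other boxes shrinks the product between them to a thin collar. We can then take for $\Delta_i$ a parallel copy of a subdisc of $\Delta_j$. In such a drawing we append the word in $Y_i$ to the word in $Y_j$.
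\end{proof}

A template is \emph{nondegenerate} if none of (1)--(4) holds and no sphere in $M$ separates components of $L$. In that case $M$ is irreducible.

\section{The meridians}\label{C}

Let $Y$ be a planar surface with at least four boundary curves. Curves in $Y$ are taken to be essential and non-peripheral. We write $d$ for distance in the curve graph. When convenient we add the essential arcs to this graph, which changes $d$ only by a quasi-isometry. We write $d_Z$ for the distance between projections to a subsurface $Z$. The group $G(Y)$ is the direct product of its boundary twists and a subgroup that acts properly and cocompactly on the marking graph.

Fix a complete marking $\mu$. A curve is \emph{short} for $g\in G(Y)$ if its intersection number with $g\mu$ is bounded by a constant. A \emph{path} of length $N$ is a sequence $g_0,\dots,g_N$ with $|g_j^{-1}g_{j+1}|$ bounded. We use the following results of Masur and Minsky \cite{MM1,MM2}.
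\begin{itemize}
\item[(M1)] Curve graphs are Gromov hyperbolic.
\item[(M2)] If every vertex of a geodesic cuts $Z$, then the projection of the geodesic to $Z$ has bounded diameter.
\item[(M3)] For every large threshold, the marking distance from $\mu$ to $g\mu$ is comparable, up to additive and multiplicative constants, to the sum of the numbers $d_Z(\mu,g\mu)$ that exceed the threshold. In particular, stabilizers of curves are undistorted.
\item[(M4)] There is a geodesic $v_0,\dots,v_k$ from a curve of $\mu$ to a curve of $g\mu$, and a path of length $O(|g|+1)$ from $1$ to $g$, made of consecutive segments along which $v_0,\dots,v_k$ respectively are short.
\end{itemize}
We also use a result of Masur, Mosher and Schleimer \cite[Theorems 5.5 and 6.1]{MMS}. Its constants depend only on $Y$.
\begin{itemize}
\item[(T)] Consider a sliding and splitting sequence of birecurrent train tracks. If the vertex cycles of the last track cut $Z$, then the vertex cycles of the sequence project to an unparametrized quasi-geodesic in the curve graph of $Z$. If they fill $Y$, and no track is repeated within a run of slides, then the vertex cycles of the sequence form a quasi-geodesic in the marking graph.
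\end{itemize}

Now suppose that $Y$ lies in the boundary of an orientable 3-manifold in which no boundary curve of $Y$ bounds a disc. A \emph{meridian} is a curve in $Y$ that bounds a disc in this manifold.

\begin{prop}\label{path}
Let $a$ and $b$ be meridians, with $a$ short for $1$. The following hold, with constants independent of the 3-manifold.
\begin{enumerate}
\item If $b$ is short for $g$, then there is a path $1=g_0,\dots,g_N=g$ with $N=O(|g|+1)$, and there are meridians $a=x_0,\dots,x_N=b$, such that $x_j$ is short for $g_j$ and is equal to or disjoint from $x_{j+1}$.
\item For any $f\in G(Y)$ there is an $h$ with $|h|=O(|f|+1)$ such that some meridian is short for $h$, and $h\mu$ is at bounded distance in the curve graph from a center of the triangle with vertices $\mu$, $f\mu$, $b$.
\end{enumerate}
\end{prop}

\begin{proof}
In (2), choose any $g$ for which $b$ is short.

Suppose first that $a$ and $b$ are disjoint or equal. Then (2) holds with $h=1$. For (1), choose $g'$ so that $a$ is short for $g'$, and $g'\mu$ has the same projections as $g\mu$, up to bounded error, to all subsurfaces disjoint from $a$. Then $b$ is also short for $g'$, and by (M3) we can take $|g'|=O(|g|+1)$. Since stabilizers are undistorted, we can go from $1$ to $g'$ keeping $a$ short, and then to $g$ keeping $b$ short.

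\medskip\noindent\emph{Surgery.}
Now let $a$ and $b$ intersect. Put them in minimal position, and let them bound discs $D_a,D_b$ that meet only in arcs. Set $\delta_0=D_a$ and $J_0=a$. We construct nested subdiscs $\delta_k\subset D_a$, where for $k\ge1$ the disc $\delta_k$ is cut off by an arc $\gamma_k$ of $D_a\cap D_b$ and meets $a$ in an arc $J_k$.

Suppose that $b$ meets the interior of $J_k$. Among the arcs of $\delta_k\cap D_b$ choose one, $\gamma_{k+1}\ne\gamma_k$, that is outermost in $D_b$. This is possible because a family of two or more disjoint chords has two outermost members. The arc $\gamma_{k+1}$ cuts off a subarc $\beta_{k+1}$ of $b$ whose interior misses $J_k$. Let $\delta_{k+1}$ be the half of $\delta_k$ cut off by $\gamma_{k+1}$ away from $\gamma_k$. For $k=0$ either half will do.

The curve $c_{k+1}=J_{k+1}\cup\beta_{k+1}$ bounds a disc, and it is essential by minimal position. So it is a meridian. It can be pushed off $c_k$, where $c_0=a$. The process ends with a meridian $c_m$ that can be pushed off $b$.

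\medskip\noindent\emph{Train tracks.}
In order to work with filling tracks, choose a curve $b'$ that is short for $g$ and has $d(b,b')\ge K$. Here $K$ is a large constant to be fixed below. After applying a bounded power of the twist about $b$, we may assume that $b'$ twists several times about $b$ relative to $a$. We can then put $b'$ in minimal position with $a$ so that it winds at least twice around a thin annular neighborhood of $b$.

Replace each $\beta_k$ by a parallel subarc of $b'$ in this annulus. Lengthen each $J_k$ to cross all strands of $b'$ in the annulus at its two ends, so that its endpoints lie on $b'$. The interior of $\beta_{k+1}$ still misses $J_k$, and $c_{k+1}$ is isotopic to the union of $\beta_{k+1}$ and a subarc of $J_{k+1}$.

Fix a pants decomposition containing $a$ whose curves are short for $1$. The curve $b'$ is carried by one of the finitely many standard tracks for this decomposition \cite{PH}. Let $\tau_0$ be the subtrack that it uses, which is birecurrent. We may assume that $b'$ lies in a tie neighborhood of $\tau_0$, and that $a$ crosses this neighborhood efficiently in a bounded number of ties.

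In the tie neighborhood, adjacent strands of $b'$ are separated by strips that run from cusp to cusp. Define $\tau(J_k)$ by unzipping each strip from both ends until it first crosses $J_k$, and unzipping it completely if it never does. All cusps of $\tau(J_k)$ lie on $J_k$. Unzipping successively from $\tau_0$ to $\tau(J_0),\dots,\tau(J_m)$ gives a sliding and splitting sequence of birecurrent tracks.

We claim that $\beta=\beta_{k+1}$ crosses each tie of $\tau(J_k)$ that misses $J_k$ at most once. If not, let $x,y$ be crossings that are consecutive along the tie. The tie segment $[x,y]$ and the part of $\beta$ between $x$ and $y$ form a simple closed curve that misses $J_k$. This curve separates $Y$, because $Y$ is planar. The two remaining pieces of $\beta$ end on the connected set $J_k$, so they lie on the same side as $J_k$. Hence the other side contains no cusp, and $\beta$ leaves both $x$ and $y$ on the side of the tie facing it. Slide the tie segment in that direction. It never meets a cusp, and its endpoints move toward each other along $\beta$ until they coincide. This is impossible, and the claim follows.

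Further unzipping only shortens ties. Up to $\tau(J_{k+1})$ it does not cross $J_{k+1}$, which therefore continues to meet the tie neighborhood in a bounded number of tie segments. A vertex cycle runs over each branch at most twice. So $c_{k+1}$ has bounded intersection with the vertex cycles of every track from $\tau(J_k)$ to $\tau(J_{k+1})$. The same holds for $a$ and the tracks up to $\tau(J_0)$. These bounds do not depend on $K$.

In particular the vertex cycles of $\tau(J_m)$ are close to $b$. For large $K$ they are far from the carried curve $b'$, so they fill $Y$. The vertex cycles of the earlier tracks then fill as well. Deleting repetitions within runs of slides, we obtain a path $1=g_0,\dots,g_N$ with a short meridian at each point, and with $c_m$ short for $g_N$. By (T) we have $N=O(|g_N|+1)$, and
\begin{equation}\label{mono}
d_Z(\mu,g_j\mu)\le d_Z(\mu,g_N\mu)+C\qquad\text{for all $j$ and $Z$.}
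\end{equation}

\medskip\noindent\emph{Proof of (1).}
Continue unzipping until the vertex cycles have bounded intersection with $b'$. By (T), $g_N\mu$ lies near a geodesic from $\mu$ to $b'$. So for large $K$ a geodesic from $\mu$ to $g_N\mu$ stays far from $b'$. By (M2), if $Z$ is proper and $d_Z(\mu,g_N\mu)$ is large, then $\pa Z$ is adjacent to that geodesic, and so $b'$ cuts $Z$. For these $Z$, and for $Z=Y$, (T) gives
\[
d_Z(\mu,g_N\mu)\le d_Z(\mu,b')+C\le d_Z(\mu,g\mu)+C'.
\]
By (M3), $|g_N|=O(|g|+1)$.

The meridians at consecutive points of our path have bounded intersection. Surgery as above joins them by a bounded sequence of short meridians, each disjoint from the next, and we insert these by pausing the path. Finally we go from $c_m$ to $b$, and from $g_N$ to $g$, using the disjoint case.

\medskip\noindent\emph{Proof of (2).}
The points $g_j\mu$ follow a geodesic from $\mu$ to $b$. Let $h=g_j$ be a point that comes a large fixed distance before the center of the triangle. If there is none, take $h=1$. In the first case a geodesic from $\mu$ to $h\mu$ stays far from a geodesic from $g_N\mu$ to $f\mu$. By (M2), every proper $Z$ with $d_Z(\mu,h\mu)$ large has $d_Z(g_N\mu,f\mu)\le C$. By \eqref{mono} it then has $d_Z(\mu,h\mu)\le d_Z(\mu,f\mu)+C'$. The last inequality also holds for $Z=Y$. By (M3), $|h|=O(|f|+1)$.
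\end{proof}

We now convert such a path into Reidemeister moves. Fix balls $B_1,\dots,B_r$, each containing a tangle whose endpoints are gathered in a set $H_s$ of at least two disjoint discs on $\pa B_s$. For $I\subset\{1,\dots,r\}$ let $S_I$ be a sphere with one hole for each element of $\bigcup_{s\in I}H_s$. An \emph{$I$-tangle} is a ball, bounded by $S_I$ and its holes, that contains the balls $B_s$ for $s\in I$. Each disc of each $H_s$ is joined to its hole by a tube of parallel strands.

For each partition $I=I'\sqcup I''$ fix a \emph{standard curve} in $S_I$ that separates the holes accordingly. Identify its two sides, capped by discs, with $S_{I'}$ and $S_{I''}$. Gluing along the capping discs defines the \emph{sum} $T'\#T''$ of an $I'$-tangle and an $I''$-tangle. For $g\in G(S_I)$, we get $Tg$ from $T$ by adding a box parallel to $S_I$ and filling it with $g$.

A \emph{tree diagram} is an expression $B_sw$ or $(T'\#T'')w$, where $w$ is a word and $T',T''$ are tree diagrams. For each of the finitely many trees we fix a drawing in which every subtree occupies a rectangle, so that it can be treated as a block.

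The \emph{meridians} of $T$ are the curves in $S_I$ that bound discs missing the balls $B_s$ and the tubes. A curve $x$ is a meridian of $Tg$ if and only if $g(x)$ is a meridian of $T$. A meridian separates the holes into unions of sets $H_s$. So it is the image of a standard curve under $G(S_I)$, and no boundary curve of $S_I$ bounds such a disc.

\begin{prop}\label{absorb}
Let $T$ be a tree diagram whose words have total length at most $n$, and whose balls $B_s$ contain at most $n$ crossings and boundedly many extrema. If a standard curve $c$ is a meridian of $T$, then $O(n^2)$ Reidemeister moves change $T$ into a sum $T'\#T''$ of tree diagrams along $c$, with the same balls and with words of total length $O(n)$.
\end{prop}

\begin{proof}
All our changes will be isotopies of the balls and tubes relative to $S_I$, so they preserve meridians. Give each letter in a box $S_I$ the weight $\Lambda_{|I|}$, where $1=\Lambda_1\le\Lambda_2\le\cdots$ are constants to be chosen. Let $\Psi(T)$ be the total weight. A \emph{step} is a sequence of $O(n+\Psi(T))$ moves. We prove by induction on $k=|I|$ that the required sum $T^*$ can be reached in $t$ steps, where
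\begin{equation}\label{pot}
t+\Psi(T^*)\le\Psi(T)+\Lambda_k .
\end{equation}
This implies the proposition. For $k=1$ there are no meridians.

Write $T=T_0w$, where $T_0$ is a sum. Apply Proposition~\ref{path}(1) to the meridians of $T_0$, taking for $a$ the standard curve of this sum, and taking $g=w$ and $b=w(c)$. After changing the $g_j$ by bounded amounts, we have $x_j=g_j(c_j)$ with $c_j$ standard, $c_0=a$ and $c_N=c$. The elements $f_j=g_j^{-1}g_{j+1}$ lie in a fixed finite set, and $N=O(|w|+1)$. Rewriting $w$ as $f_0\cdots f_{N-1}$ takes $|w|+1$ steps.

Suppose that $T_0g_j$ has been replaced by a sum $T'\#T''$ along $c_j$. We absorb $f_j$. The curve $x=f_j(c_{j+1})$ is a meridian of $T'\#T''$, and it is equal to or disjoint from $c_j$.

If $x=c_j$, then $c_{j+1}=c_j$, and $(T'\#T'')f_j$ is isotopic to $T'u'\#T''u''$, where $u',u''$ are induced by $f_j$ on the two sides of $c_j$.

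Otherwise $x$ lies on one side of $c_j$, say that of $T'$, and it is a meridian of $T'$. Choose $u$ so that $u^{-1}(x)$ is standard. By induction we can change $T'u$ into a sum $T_1\#T_2$, where $T_1$ is on the side of $x$ away from $c_j$. We now have
\[
\bigl((T_1\#T_2)u^{-1}\#T''\bigr)f_j .
\]
Here $c_{j+1}$ and $f_j^{-1}(c_j)$ bound disjoint discs that separate $T_1$, $T_2$ and $T''$ from one another. So this tangle is isotopic to a sum along $c_{j+1}$ of the form
\[
T_1u_1\#(T_2u_2\#T''u_3)u_4 .
\]

In both cases the elements denoted by $u$ depend only on $f_j$, $c_j$ and $c_{j+1}$. The final isotopy is one of finitely many, with the subtrees treated as blocks, so it takes one step by Lemma~\ref{rigid}. All new letters belong to proper subsets of $I$. By induction, absorbing $f_j$ therefore increases the number of steps plus the weight of the sum by at most $C\Lambda_{k-1}$.

The total increase, including the rewriting, is at most $C'\Lambda_{k-1}(|w|+1)$, where $C'\ge1$ does not depend on $\Lambda_k$. The word $w$, of weight $\Lambda_k|w|$, has disappeared. So \eqref{pot} holds with $\Lambda_k=C'\Lambda_{k-1}$. The total weight is $O(\Psi(T)+1)$ at every stage, so each step does have the stated cost.
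\end{proof}

\section{The spanning disc}\label{D}

Fix a nondegenerate template with $q\ge1$ boxes. Let $R\subset\pa M$ consist of the sides of the boxes together with one meridional annulus on each torus of $\pa N(L)$. The rest of $\pa M$ is a union of annuli.

Compress $R$ as far as possible along a system $\D$ of disjoint discs. Cutting along $\D$ gives an irreducible manifold $M'$ with an incompressible surface $R'\subset\pa M'$. For a side $Y$, let $W(Y)$ be a regular neighborhood of $Y$ and the discs of $\D$ attached to it. Its frontier is incompressible, so every meridian of $Y$ in $M$ bounds a disc in $W(Y)$.

We reglue so that a curve $x\subset Y_i$ appears as $x$ on $Y_i^-$ and as $\phi_i^{-1}(x)$ on $Y_i^+$. For a box that is not an annulus, let $\A_i^\pm$ be the set of meridians of $Y_i^\pm$ if that side is compressible, and the set of curves of $\mu$ otherwise. We call such a box \emph{fibered} if its two sides are incompressible and parallel in $M'$. The product between them then defines a homeomorphism $\psi_i:Y_i^-\to Y_i^+$.

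\begin{prop}\label{glue}
There is a constant $C$ such that whenever $L(\phi)$ is a trivial knot or a split link, some box $Y_i$ satisfies one of the following.
\begin{itemize}
\item[(a)] It is an annulus, and $|\phi_i|\le C$.
\item[(b)] It is neither an annulus nor fibered, and some curve of $\A_i^-$ is within distance $C$ of some curve of $\phi_i\A_i^+$.
\item[(c)] It is fibered, and $\phi_i\psi_i$ moves some curve a distance at most $C$.
\end{itemize}
\end{prop}

\begin{proof}
Let $E$ be a spanning disc or a splitting sphere in the exterior of $L(\phi)$. In the first case let $\pa E$ cross the annulus $\pa N(L)-R$ once. Arrange that $E$ is vertical in each $N(Y_i)$. Choose $E$ to minimize first the total number of arcs, and then the total number of circles, in the sets $E\cap Y_i$.

All these arcs and circles are essential and non-peripheral in the boxes. Otherwise an innermost one could be removed by surgery, or by pushing $E$ across the boundary of the box. The planar surface $F=E\cap M$ is incompressible, since a compression of $E$ would discard some intersections. Also $E$ meets some box, since $M$ is irreducible.

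Choose the box $Y_i$ for which the number $\kappa$ of components of $E\cap Y_i$ is largest. Then $F$ has $O(\kappa)$ boundary curves, and $\pa F$ leaves $R$ only $O(\kappa)$ times.

An arc in $F$ with ends in $R$ is \emph{trivial} if it cuts off a disc that meets $\pa M$ only in $R$. Two arcs are \emph{parallel} if they are opposite sides of a rectangle whose other sides lie in $R$. By Euler characteristic, disjoint nontrivial arcs in $F$ fall into $O(\kappa)$ parallel classes. We use the same terms for surfaces in $M'$.

\medskip\noindent\emph{Boundary compressions.}
Boundary compress $F$ along nontrivial arcs into $Y_i^+$ and $Y_i^-$ for as long as possible. The arcs used are disjoint and pairwise non-parallel in $F$, so there are $O(\kappa)$ compressions. Call the result $F_1$, after discarding any discs whose boundary is trivial in a side. It is incompressible.

Each compression is an isotopy of $E$ that pushes a band slightly into $N(Y_i)$. It leaves the intersections with the boxes themselves unchanged. Now each side $Y=Y_i^\pm$ is an alternative position for the box $Y_i$. So by minimality, at every stage $E$ meets $Y$ in no inessential arcs, and in at least $\kappa$ essential non-peripheral components.

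If $Y_i$ is an annulus, no compression occurs. A band between different arcs would make them inessential, and a band from an arc to itself is parallel into that arc.

If $Y_i$ is not an annulus, then each compression changes at most two components on $Y$, and the new components can be made disjoint from the old ones. So during any fewer than $\kappa/2$ consecutive compressions some essential component survives. It follows that each block of $\lceil\kappa/2\rceil$ compressions moves the system a bounded distance in the curve graph. Hence
\begin{equation}\label{drift}
d(\pa F\cap Y,\ \pa F_1\cap Y)\le C .
\end{equation}

\medskip\noindent\emph{A compressible side.}
Suppose that $Y=Y_i^\pm$ is compressible. Choose a compressing disc that meets $F_1$ minimally. There are no circles of intersection, since $F_1$ is incompressible. An arc of intersection that is outermost in the disc would be trivial in $F_1$. Surgery along an outermost trivial arc of $F_1$ would then give a compressing disc with fewer intersections. So the disc misses $F_1$. By \eqref{drift}, $\pa F\cap Y$ is at bounded distance from $\A_i^\pm$.

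\medskip\noindent\emph{Incompressible sides.}
Let $Y$ be an incompressible side of $Y_i$. Call a surface \emph{tight at $Y$} if it is $\pi_1$-injective, and each of its arcs with ends on $Y$ that is homotopic into $Y$ is trivial. The loop theorem, applied in the double of $M$ along $Y$, shows that $F_1$ is tight at $Y$.

Remove the circles of $F_1\cap\D$ by isotopy, and cut $F_1$ along outermost subdiscs of $\D$ until it misses $\D$. Keep the components that meet an incompressible side of $Y_i$, and call the result $P\subset M'$. Up to homotopy, we have only cut $F_1$ along arcs with ends on compressible sides. So $P$ is tight at $Y$, it has the same boundary on $Y$ as $F_1$, and disjoint nontrivial arcs in $P$ fall into $O(\kappa)$ parallel classes.

We will compare $P$ with another surface $Q\subset M'$ that is tight at $Y$. Put their boundaries in minimal position on $Y$. Then an arc of $P\cap Q$ that starts on $Y$ is not homotopic into $R'$. Otherwise it would be trivial in both surfaces, and the two boundary arcs that it cuts off would be homotopic in $Y$. In particular all these arcs are nontrivial in both surfaces. If two of them, oriented away from $Y$, are parallel in both surfaces, then the two rectangles form an essential singular annulus in $(M',R')$.

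We use the characteristic pair theorem of Jaco and Shalen \cite{JS}. It gives a pair $(\Sigma,\Phi)\subset(M',R')$ into which every essential singular annulus can be homotoped as a map of pairs. Each component of $(\Sigma,\Phi)$ is an $I$-bundle with its horizontal boundary, or a Seifert space with a fibered subsurface of its boundary. The frontier of $\Sigma$ consists of essential annuli and tori.

\medskip\noindent\emph{An annular box.}
Let $Y_i$ be an annulus, and let $\phi_i$ be the $k$th power of its twist. With suitable orientations, $\pa P$ meets the torus $T=\pa N(Y_i)$ in $\kappa$ curves of slope $m+k\ell$, where $m$ is a meridian and $\ell$ is the core of a side. Fix one filling for which $Y_i$ is the chosen box. Let $Q$ be the surface $P$ obtained from it, with slope $m+k_0\ell$.

Make both boundaries straight on $T$. They meet in at least $\kappa|k-k_0|$ points. If $|k|$ exceeds some constant, then two of the arcs starting at these points are parallel in both $P$ and $Q$.

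These arcs cannot end on $T$. To see this, let $v_P,v_Q$ be the sides of the two rectangles at one end, viewed as vectors on $T$ from the first arc to the second. They join the same two points within a side of $Y_i$. So $v_P=t(m+k\ell)$ and $v_Q=t(m+k_0\ell)$ for some $t\ne0$, and the sign of $\det(v_P,v_Q)$ is the same at both ends. On the other hand, $\pa P$ and $\pa Q$ cross with opposite signs at the two ends of an arc of intersection. Also, each of $v_P,v_Q$ agrees with the boundary orientation at exactly one end. So the two determinants have opposite signs, a contradiction.

Thus an essential singular annulus runs from a side of $Y_i$ to a component of $R'$ that is not on $T$. Some component of $\Sigma$ meets both of these, and it contains an embedded vertical annulus joining them. So the core of $Y_i$ is parallel to a meridian of $L$ or to a curve in another box. This is excluded by cases (3) and (4) of Lemma~\ref{degen}. Hence $|k|$ is bounded, and (a) holds.

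\medskip\noindent\emph{A fibered box.}
There is a curve $x\subset Y_i^-$, at bounded distance from $\pa P\cap Y_i^-$, that meets $\pa P$ in at most $2\kappa$ points. We can take a closed component if there is one, and otherwise a boundary curve of a neighborhood of one arc together with $\pa Y_i^-$.

Let $Q$ be the vertical annulus from $x$ to $\psi_i(x)$. All arcs of $P\cap Q$ are nontrivial, so they run from one end of $Q$ to the other. Thus $\psi_i(x)$ also meets $\pa P$ in at most $2\kappa$ points. There are at least $\kappa$ essential components of $\pa P\cap Y_i^+$, so one of them meets $\psi_i(x)$ at most twice. Together with \eqref{drift} this gives (c).

\medskip\noindent\emph{The remaining case.}
Let $Y$ be an incompressible side of a box $Y_i$ that is neither an annulus nor fibered. We will find a fixed curve or arc $\gamma\subset Y$ that meets the essential non-peripheral components of $\pa P\cap Y$ in $O(\kappa)$ points. One of these components then meets $\gamma$ a bounded number of times. By \eqref{drift}, $\pa F\cap Y$ is at bounded distance from $\mu$. Together with the compressible case, this gives (b).

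Suppose first that $\pa\Phi$ contains a non-peripheral curve $\gamma$ of $Y$. Let $Q$ be the frontier annulus on $\gamma$. If $\pa P$ meets $\gamma$ more than $C\kappa$ times, then three consecutive intersection points along $\pa P$ are the starting points of arcs that are parallel in $P$. These arcs span $Q$, so they are parallel in $Q$ too. The first and third give an essential singular annulus. Its boundary on $Y$ consists of an essential arc on one side of $\gamma$, an essential arc on the other side, and a path in $\gamma$. This loop cannot be homotoped off $\gamma$, so it cannot be homotoped into $\Phi$, a contradiction.

Suppose next that $\Phi\cap Y$ is empty or consists of peripheral annuli. Fix one filling for which $Y_i$ is the chosen box, and let $Q$ be the surface $P$ obtained from it. Let $\gamma$ be an essential non-peripheral component of $\pa Q\cap Y$. If there are more than $C\kappa$ intersection points, then three of the arcs starting at them are parallel in both surfaces. Their starting points lie on a subarc of $\pa P$ and on a subarc of $\gamma$.

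Consider the graph formed by joining these two subarcs at the three points. Each of its loops that is nontrivial in $Y$ is a boundary of an essential singular annulus, and so is peripheral. The graph therefore lifts to the cover of $Y$ associated with one boundary curve. Give $Y$ a cusped hyperbolic metric, so that this cover is the upper half plane modulo $z\mapsto z+1$. Simple geodesics in the cover come from vertical lines and from semicircles of diameter at most one, and two of them meet at most twice. Since the lifts meet three times, we have a contradiction.

The only other possibility is that $Y$, up to a collar, is a horizontal boundary component of an $I$-bundle in $\Sigma$. The bundle is not twisted. Indeed, a twisted bundle would contain a M\"obius band with boundary on $Y$. The boundary of a M\"obius band in $S^3$ receives from the band a framing congruent to $2$ modulo $4$, whereas a curve on the disc $\Delta_i$ has surface framing $0$.

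So the bundle is a product, and its other end is an essential subsurface of $R'$ homeomorphic to $Y$. If that end comes from another box, we can move it off the scars of $\D$, and case (4) of Lemma~\ref{degen} holds. Otherwise it comes from the opposite side of $Y_i$. By Euler characteristic it is then all of that side, and $Y_i$ is fibered. Both alternatives have been excluded.
\end{proof}

\section{Application to knot diagrams}\label{E}

We first dispose of braids that do not move far in the curve graph.

\begin{lem}\label{bounded}
Let $Y_i$ have at least four boundary curves, and fix $C$. The set of fillings with $d(\mu,\phi_i\mu)\le C$ reduces.
\end{lem}

\begin{proof}
The path given by (M4) has a bounded number of segments, and along each of them one curve is short. There are finitely many orbits of curves. So we can write
\[
\phi_i=f_0k_1f_1\cdots k_sf_s,
\]
where $s$ is bounded, the $f_j$ lie in a fixed finite set, each $k_j$ fixes one of finitely many curves, and $\sum|k_j|=O(|\phi_i|+1)$. Each $k_j$ is a product of classes supported on the two sides of its curve, whose word lengths in the groups of these sides are $O(|k_j|+1)$. We use these sides, in parallel copies of $Y_i$, as new boxes, and we incorporate the $f_j$ into the link. The new boxes have fewer boundary curves than $Y_i$.
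\end{proof}

\begin{prop}\label{reduce}
For a nondegenerate template with at least one box, the set of fillings that give a trivial knot or a split link reduces.
\end{prop}

\begin{proof}
Take such a filling of size $n$, and apply Proposition~\ref{glue}. In case (a) there are finitely many possibilities for $\phi_i$. We incorporate it into the link and discard the box.

In case (c), let $x$ be the curve moved a bounded distance, and let $p$ be a center of the triangle with vertices $\mu$, $\phi_i\psi_i\mu$, $x$. Both $p$ and $\phi_i\psi_i(p)$ lie near a geodesic from $\phi_i\psi_i\mu$ to $x$, at almost the same distance from $x$. So $p$ too is moved a bounded distance. Also $p$ lies near a geodesic from $\mu$ to $\phi_i\mu$. By (M4) we can write $\phi_i=\phi'\phi''$, with factors of length $O(n)$ and with $\phi'\mu$ near $p$.

Put the two factors in parallel boxes. Slide $\phi'$ through the product to the other side of $\phi''$, as in Lemma~\ref{degen}(4). The new filling of $Y_i$ is $\phi''\psi_i\phi'\psi_i^{-1}$. Since $\phi''\psi_i\phi'=\phi'^{-1}(\phi_i\psi_i)\phi'$, the new filling moves $\mu$ a bounded distance, and Lemma~\ref{bounded} applies.

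In case (b), let $x\in\A_i^-$ be close to $\phi_i\A_i^+$, and let $p$ be a center of the triangle with vertices $\mu$, $\phi_i\mu$, $x$. If $Y_i^-$ is compressible, then Proposition~\ref{path}(2) gives $h_-$ of length $O(n)$ with $h_-\mu$ near $p$, for which a meridian of $Y_i^-$ is short. If $Y_i^-$ is incompressible, then $p$ is near $\mu$ and we take $h_-=1$. Working from the other side we get $h_+$ of length $O(n)$ with $\phi_ih_+\mu$ near $p$. Replace $Y_i$ by three parallel boxes, filled by
\[
h_-,\qquad h_-^{-1}\phi_ih_+,\qquad h_+^{-1}.
\]
We omit the first or third box if the corresponding side is incompressible.

Suppose that the first box is present. Choose a disc system that misses the discs of $\D$ attached to $Y_i^-$. The complement of a thin neighborhood of the middle disc is a ball. Inside it, the complement of $W(Y_i^-)$ is a union of balls $B_1,\dots,B_r$ with tubes leading to the boundary. Each $B_s$ has at least two tubes, since case (3) of Lemma~\ref{degen} does not hold. We place the first box in the collar of $W(Y_i^-)$, while the third box and all the other boxes lie in the balls $B_s$.

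This part of the diagram is a tree diagram, with $S_{\{1,\dots,r\}}=Y_i$. We may suppose that $h_-$ was adjusted by a bounded amount, so that a standard curve is one of its meridians. Proposition~\ref{absorb} replaces the first box by boxes $S_I$ with $I$ a proper subset, at a cost of $O(n^2)$ moves and with total size $O(n)$. These boxes have fewer boundary curves than $Y_i$.

The template has changed only inside $W(Y_i^-)$. So we can treat the third box in the same way, using $W(Y_i^+)$. Finally, the filling of the middle box moves $\mu$ a bounded distance, and Lemma~\ref{bounded} applies to it.
\end{proof}

\begin{thm}\label{main}
For every $b$ there is a constant $C_b$ with the following property. Let $D$ be a diagram with $n$ crossings and at most $b$ maxima.
\begin{enumerate}
\item If $D$ is a diagram of the unknot or of an unlink, then at most $C_bn^2$ Reidemeister moves take it to a diagram with no crossings.
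\item If $D$ is a diagram of a split link, then at most $C_bn^2$ Reidemeister moves take it to a disconnected diagram.
\end{enumerate}
\end{thm}

\begin{proof}
We first show that for any fixed template, $O(n^2)$ moves untangle each filling of size $n$ that gives a trivial knot, and split each one that gives a split link. We use induction with respect to the relation of being simpler.

If there are no boxes, there is only one diagram to consider. If a sphere in $M$ separates components of $L$, we choose a disc system that misses it and draw the two parts side by side. Proposition~\ref{draw} then gives the claim. In every other case the fillings in question reduce, by Lemma~\ref{degen} or Proposition~\ref{reduce}. The claim follows from the induction hypothesis for the finitely many simpler templates.

Now consider $D$. Between consecutive local extrema it is a braid on at most $2b$ strands. With $O(n^2)$ moves we rewrite each of these braids as a pure braid of length $O(n)$, followed by one of finitely many permutation braids. A pure braid is a filling of a box with one strand through each hole. So $D$ becomes the diagram of a filling of size $O(n)$ of one of finitely many templates, and these templates depend only on $b$. This proves (2), and proves (1) for knots.

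In the split case the procedure ends with two diagrams side by side. Each has $O(n)$ crossings and a number of maxima bounded in terms of $b$. So (1) for unlinks follows by induction on the number of components, which is at most $b$.
\end{proof}

\begin{cor}
Fix $s$. An unknot diagram with $n$ crossings that has at most $s$ Seifert circles, or at most $s$ twist regions, can be untangled with $O(n^2)$ Reidemeister moves.
\end{cor}

\begin{proof}
In the first case, $O(s^2)$ moves turn the diagram into a closed braid in $S^2$ on at most $s$ strands \cite{V}. This has at most $s$ maxima, whichever face contains the point at infinity. In the second case, the diagram is obtained by inserting 2-strand braids in one of finitely many block diagrams, so its number of maxima is bounded.
\end{proof}

\section{Relation to the invariant $I_{lk}$}\label{F}

We now check that the lower bounds given by the invariant of \cite{HN1} meet our upper bound. For a crossing $a$ of a knot diagram $D$, let $lk(D^a)$ be the linking number of the two-component link obtained by smoothing $a$. The invariant $I_{lk}(D)$ is a formal sum with a term $X_k$ for each positive crossing and a term $Y_k$ for each negative crossing, where $k=lk(D^a)$. By \cite[\S2]{HN1}, a Reidemeister move changes it, up to sign, by one of
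\[
X_0,\quad Y_0,\quad X_k+Y_k,\quad X_k+Y_{k+1},\quad X_k-X_{k+1},\quad Y_k-Y_{k+1}.
\]
Following the method of \cite{HN2}, we substitute $|k|$ for $X_k$ and $-|k|$ for $Y_k$. The resulting number
\[
\rho(D)=\sum_a \operatorname{sgn}(a)\,|lk(D^a)|
\]
changes by at most $1$ under a move, and it vanishes on the trivial diagram.

\begin{thm}\label{sharp}
For each $b\ge3$, the largest number of Reidemeister moves needed to untangle an unknot diagram with at most $n$ crossings and at most $b$ maxima lies between $n^2/36-O(n)$ and $C_bn^2$.
\end{thm}

\begin{proof}
The upper bound is Theorem~\ref{main}. For the lower bound, let $\sigma=\sigma_1^2$ and $\tau=\sigma_2\sigma_1^2\sigma_2$ in the braid group on three strands. These elements commute. So the closure $D_m$ of
\[
\tau^m\sigma^{-m}\tau^{-m}\sigma^m\,\sigma_1\sigma_2
\]
is a diagram of the unknot. It has $12m+2$ crossings and three maxima.

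Number the strands in the pure part of the braid. Let $\ell_{ij}(t)$ be half the signed number of crossings between strands $i$ and $j$ before time $t$. These numbers return to zero at the end of the pure part.

Smooth a crossing between strands $i$ and $j$ at time $t$, where $j$ follows $i$ along the knot, and let $k$ be the third strand. One component consists of strand $i$ after $t$ and strand $j$ before $t$. So the linking number is $\ell_{jk}(t)-\ell_{ik}(t)+O(1)$.

For the crossings in the powers of $\sigma$ this is $O(1)$, since $\ell_{13}$ and $\ell_{23}$ differ by a bounded amount. The $s$th factor of $\tau^m$ has four positive crossings, each with $|lk|=s+O(1)$. During $\tau^{-m}$ we have $\ell_{12}=-m$, so its $s$th factor has four negative crossings, each with $|lk|=2m-s+O(1)$. Hence
\[
\rho(D_m)=2m^2-6m^2+O(m).
\]
Untangling $D_m$ therefore takes at least $4m^2-O(m)$ moves. Taking $m=\lfloor(n-2)/12\rfloor$ gives the bound.
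\end{proof}

It follows that any family of unknot diagrams requiring more than quadratically many moves must have an unbounded number of maxima.

\end{document}
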